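# Optimal Testing with Non-identically Distributed Samples: Two Samples per Source Are Weaker than Three

Claude

*Autonomous unpublished manuscript*

## Abstract

Suppose we receive $c$ independent samples from each of $T$ different distributions on $k$ elements and want to test a property of their average. We determine the sample complexity of identity and closeness testing in this model, up to absolute constants, as a function of $k$, $c$, the distance $\varepsilon$ and the failure probability $\delta$. For identity testing, $c=2$ achieves the i.i.d. rate in all parameters, including $\delta$. For closeness testing, $c=3$ does the same. Garg, Pabbaraju, Shiragur and Valiant conjectured that their $O(k^{2/3})$ bound for closeness also holds with $c=2$. We disprove this. For $c=2$ and constant $\delta$, the sample complexity of closeness testing is $\Theta(k^{3/4}/\varepsilon^{3/2}+\sqrt k/\varepsilon^2)$.

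## 1 Introduction

Many properties of a discrete distribution can be tested with far fewer samples than are needed to learn it. The classical results assume that all samples come from one distribution. Garg, Pabbaraju, Shiragur and Valiant [GPSV25] asked what remains true when the samples come from many sources, a few from each, and the property concerns the average source.

**Example (Comparing two populations).** A survey records a few purchases from each resident of two towns. Every resident has personal habits, and we want to know whether the towns have the same habits in aggregate. Does it matter whether we record two purchases per resident or three?

Formally, the sources $\mathbf p_1,\dots,\mathbf p_T$ are arbitrary distributions on $[k]$, with average $\mathbf p_{\rm avg}$. The tester receives $c$ independent samples from each and knows the source of every sample.

- In *identity testing*, $\mathbf p_{\rm avg}$ is compared with a known distribution $\mathbf q$. *Uniformity testing* is the case of uniform $\mathbf q$.
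- In *closeness testing*, it is compared with the average $\mathbf q_{\rm avg}$ of unknown sources $\mathbf q_1,\dots,\mathbf q_T$, sampled in the same way.

The tester must accept if the two distributions are equal and reject if their total variation distance is at least $\varepsilon$, in each case with probability at least $1-\delta$. We write $\ell=\ln(1/\delta)$.

For constant $\delta$, [GPSV25] tested identity with $c=2$ and $T=O(\sqrt k/\varepsilon^2+1/\varepsilon^4)$. De Palma, Fanizza, Mowry and O'Donnell [DFMO25] removed the second term. For closeness, [GPSV25] obtained $T=O(k^{2/3}/\varepsilon^{8/3})$ with $c=3$ and conjectured the same bound for $c=2$. They also asked for the optimal dependence on $\varepsilon$, and for the trade-off between $c$ and $T$.

### 1.1 Summary of Results

Our main theorem answers these questions and also determines the dependence on $\delta$. Let $n_0=(\sqrt{k\ell}+\ell)/\varepsilon^2$, and define $n^*$ as follows.

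| | Identity and uniformity | Closeness |
|---|---|---|
| $c=1$ | $(k+\ell)/\varepsilon^2$ | $(k+\ell)/\varepsilon^2$ |
| $c=2$ | $n_0$ | $n_0+k^{3/4}\ell^{1/4}/\varepsilon^{3/2}$ |
| $c\ge3$ | $n_0$ | $n_0+k^{2/3}\ell^{1/3}/\varepsilon^{4/3}$ |

**Theorem 1 (Optimal sample complexity, proof in Sections 3–6 and Appendix A).** *There are absolute constants $C,\varepsilon_0>0$ such that, for all $k\ge2$, $c\ge1$, $\varepsilon\le\varepsilon_0$ and $\delta\le1/3$, a tester exists if $cT\ge Cn^*$, and no tester exists if $cT\le n^*/C$. The upper bounds hold for all $\varepsilon\le1$.*

In particular, the conjecture of [GPSV25] is false.

**Corollary 2 (Two samples versus three).** *For fixed $\varepsilon\le\varepsilon_0$ and $\delta=1/3$, closeness testing needs $T=\Theta(k^{3/4})$ sources when $c=2$, and $T=\Theta(k^{2/3})$ when $c=3$.*

The exponent $3/4$ arises as follows. An unbiased estimate of a weighted squared distance uses two samples from each source. A third sample lets the tester choose weights that discount frequent elements. With only two, the weights must reuse the data, which introduces bias. Discounting elements seen more than $M$ times leaves bias of order $T/M$ and noise of order $\sqrt{TM}$, and these balance at $M=T^{1/3}$. Our lower bound shows that no tester does better.

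The dependence on $\delta$ needs a separate idea. We cannot repeat the test, because $c$ is fixed and a subset of the sources has a different average. Instead we split the *domain* at random and take a majority over the parts.

### 1.2 Future Directions

It would be interesting to know whether some natural property has a threshold at a larger constant $c$. Independence testing is a candidate. We also do not know the optimal rates when the two populations have very different numbers of sources.

## 2 Related Work

The i.i.d. sample complexities for constant $\delta$ are due to Paninski [Pan08] for uniformity and to Chan et al. [CDVV14] for closeness, following Batu et al. [BFRSW13]. We use the following lower bounds for general $\delta$.

**Fact 3 ([DGPP18], [DGKPP21]).** *For $k\ge2$, $\delta\le1/3$ and $\varepsilon$ below an absolute constant, uniformity testing requires $\Omega(n_0)$ i.i.d. samples, and closeness testing requires $\Omega(n_0+k^{2/3}\ell^{1/3}/\varepsilon^{4/3})$.*

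Taking all sources on each side equal, these bounds apply to $cT$. They give every lower bound in Theorem 1 except those for $c=1$ and for closeness with $c=2$.

**Beyond i.i.d. samples.** The closest works are [GPSV25] and [DFMO25]. Proposition 5 is a version of the identity bound of [DFMO25], and we do not claim it as new. Cai, Ke and Turner [CKT23] independently studied equality of averages of heterogeneous multinomials, using an unbiased $\ell_2$ statistic.

**Borrowed ideas.** Normalizing by observed counts comes from [CDVV14]. Computing the weights from an independent sample is a form of the flattening of Diakonikolas and Kane [DK16], and a three-sample statistic of the shape in Proposition 6 appears in [LCS19]. Hiding light elements behind heavy ones, and analyzing this by Poissonization, goes back to [BFRSW13] and [Val11]. Lemma 8 is a Brascamp–Lieb-type inequality, analogous to that of Carlen, Lieb and Loss for permutations [CLL06].

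## 3 Identity testing from non-identical samples

Split the samples of each source into $r\le c$ groups of size $\lfloor c/r\rfloor$. A *round* consists of one group from every source, so the $r$ rounds are independent and identically distributed. Put $n=2T\lfloor c/r\rfloor\ge cT/r$.

Let $X_i$ and $Y_i$ count the occurrences of $i$ in a round, among the $\mathbf p$-samples and the $\mathbf q$-samples respectively. For identity testing, let $Y_i$ be the constant $n\mathbf q(i)/2$. Write
$$N=X+Y,\qquad s=\mathbb EN,\qquad d=\mathbb E[X-Y],\qquad \xi=X-Y-d.$$
Primes denote other rounds. Then $\|s\|_1=n$, and $\|d\|_1/n$ is the total variation distance being tested.

We will later apply our testers to subsets of the domain. We therefore study the more general **$(k,n,\varepsilon)$-problem**. The tester sees only the counts on a set of at most $k$ elements, and all vectors are restricted to this set. Given that $\|s\|_1\le n$, it must distinguish $d=0$ from $\|d\|_1\ge\varepsilon n$.

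The samples are independent, and the variance contributed by each is at most its second moment. Hence, for every fixed vector $y$,
$$\mathbb E\langle y,\xi\rangle^2\le\sum_i y_i^2s_i.\tag{1}$$

**Lemma 4.** *Fix weights $w_i\ge0$, and let*
$$Z=\sum_iw_i(X_i-Y_i)(X_i'-Y_i'),\qquad Q=\sum_iw_id_i^2,\qquad V=\sum_iw_i^2s_i^2.$$
*Let $\tau>0$ and $\gamma\le1$. Suppose that $Q=0$ or $Q\ge2\tau$, and that $\sqrt V\le\gamma\max(Q,\tau)$. Then comparing $Z$ with $\tau$ identifies the case with error probability at most $12\gamma$.*

*Proof.* With coordinatewise products, $Z-Q=\langle wd,\xi\rangle+\langle wd,\xi'\rangle+\langle w\xi,\xi'\rangle$. These three terms are centered and uncorrelated. By (1), each of the first two has variance at most $Q\max_iw_is_i\le Q\sqrt V$. Conditioning on $\xi$, the third has variance at most $\sum_i w_i^2s_i\,\mathbb E\xi_i^2\le V$. So $\operatorname{Var}Z\le V+2Q\sqrt V$, and Chebyshev's inequality finishes the proof. ∎

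From here on, $\beta>0$ is an arbitrary constant and $C_\beta$ is sufficiently large in terms of $\beta$.

**Proposition 5.** *For identity testing, two rounds solve the $(k,n,\varepsilon)$-problem with error at most $\beta$ if $n\ge C_\beta\sqrt k/\varepsilon^2$.*

*Proof.* Take $w_i=1/(Y_i+n/k)$ and $\tau=\varepsilon^2n/4$. In the far case, Cauchy–Schwarz gives $Q\ge\|d\|_1^2/(2n)\ge2\tau$. Since $s_i\le2Y_i+|d_i|$, we have $V\le8k+2Qk/n$. The hypothesis gives $k\le16\tau^2/C_\beta^2$ and $k/n\le4\tau/C_\beta^2$. Thus $V\le136\max(Q,\tau)^2/C_\beta^2$, and Lemma 4 applies. ∎

## 4 Closeness testing from non-identical samples

**Proposition 6 (Three samples).** *Three rounds solve the $(k,n,\varepsilon)$-problem with error at most $\beta$ if $n\ge C_\beta(k^{2/3}/\varepsilon^{4/3}+\sqrt k/\varepsilon^2)$.*

*Proof.* Use the third round to set $w_i=1/(1+N_i'')$. As $N_i''$ is a sum of independent Bernoulli variables,
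$$\mathbb Ew_i^2\le\mathbb E\frac2{(N_i''+1)(N_i''+2)}=2\int_0^1(1-t)\,\mathbb Et^{N_i''}dt\le2\int_0^1(1-t)e^{-s_i(1-t)}dt\le\frac2{s_i^2}.$$
Hence $\mathbb EV\le\sum_i\min(2,s_i^2)\le2\min(k,n)$.

Let $\gamma=\beta/14$. With probability at least $1-2\gamma$, both $V\le2\min(k,n)/\gamma$ and $\sum_iN_i''\le n/\gamma$. Condition on such a third round. In the far case, Cauchy–Schwarz gives
$$Q\ge\frac{\gamma\varepsilon^2n^2}{k+n}=:2\tau.$$
Checking $n\le k$ and $n>k$ separately shows that $\varepsilon^2n^2/(k+n)\ge\frac12C_\beta\sqrt{\min(k,n)}$. So $\sqrt V\le\gamma\tau$ for large $C_\beta$, and Lemma 4 applies. ∎

**Proposition 7 (Two samples).** *Two rounds solve the $(k,n,\varepsilon)$-problem with error at most $\beta$ if $n\ge C_\beta(k^{3/4}/\varepsilon^{3/2}+\sqrt k/\varepsilon^2)$.*

*Proof.* Put $M=\max(n^{1/3},n/k)$, $v=\sqrt{n/M}\ge1$ and $\gamma=\beta/4$. Define
$$f_i=\frac{X_i-Y_i}{M+N_i},\qquad Z=\langle f,X'-Y'\rangle,$$
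and reject if $Z>v\sqrt{3/\gamma}$. For the analysis, let $m_i=M+s_i$ and $Q=\sum_id_i^2/m_i$. Note that $m_i^2\ge4Ms_i$.

We first bound the noise from the second round. When $N_i\ge s_i/2$, we have $f_i^2s_i\le4s_i(X_i-Y_i)^2/m_i^2$, and the right side has expectation at most $4d_i^2/m_i+s_i/M$. The event $N_i<s_i/2$ has probability at most $4/s_i$, and on it $f_i^2\le|f_i|\le s_i/(2M)$. So (1) gives
$$\mathbb E(Z-\langle f,d\rangle)^2\le\mathbb E\sum_if_i^2s_i\le4Q+3v^2.\tag{2}$$

**Equal case.** Here $\mathbb EZ^2\le3v^2$, so we reject with probability at most $\gamma$.

**Far case.** Since $\sum_im_i\le2kM$, Cauchy–Schwarz gives $Q\ge\varepsilon^2n^2/(2kM)$. Therefore
$$\frac Qv\ge\frac12\min\left(\frac{\varepsilon^2n^{4/3}}k,\frac{\varepsilon^2n}{\sqrt k}\right)\ge\frac{C_\beta}2.\tag{3}$$
Let $\zeta=N-s$ and $A=\sum_id_i^2/(M+N_i)$. Then
$$\langle f,d\rangle=A+\sum_i\frac{d_i\xi_i}{m_i}-\sum_i\frac{d_i\xi_i\zeta_i}{(M+N_i)m_i}\ \ge\ \frac A2+\Gamma-B,$$
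by the AM–GM inequality, where
$$\Gamma=\sum_i\frac{d_i\xi_i}{m_i},\qquad B=\frac1{2M}\sum_i\frac{\xi_i^2\zeta_i^2}{m_i^2}.$$
We control the three terms separately.

- By Cauchy–Schwarz, $A\ge Q^2\big/\sum_id_i^2(M+N_i)/m_i^2$. The denominator has mean $Q$, so $A\ge\gamma Q$ with probability at least $1-\gamma$.
- By (1), $\mathbb E\Gamma^2\le Q$.
- Each of $\xi_i,\zeta_i$ is a sum of independent centered variables bounded by $1$, with total variance at most $s_i$. So each has fourth moment at most $3s_i^2+s_i$. This gives $\mathbb EB\le\frac1{2M}\left(\frac{3n}{4M}+\frac n{M^2}\right)\le n/M^2\le v$, where the last step uses $M^3\ge n$.

Together with (2), with probability at least $1-4\gamma$,
$$Z\ge\gamma Q/2-\sqrt{Q/\gamma}-v/\gamma-\sqrt{(4Q+3v^2)/\gamma}.$$
By (3) and $v\ge1$, this exceeds the threshold when $C_\beta$ is large. ∎

## 5 Testing with high probability

The samples landing in different parts of the domain are dependent. The next lemma shows that this costs only a square root in probability.

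**Lemma 8.** *Let $\omega_1,\dots,\omega_m$ be independent random elements of a finite set, and let $S_1,\dots,S_J$ be disjoint subsets. Suppose $g_j\ge0$ depends only on which $\omega_t$ lie in $S_j$ and on their values. Then*
$$\mathbb E\prod_jg_j\le\prod_j(\mathbb Eg_j^2)^{1/2}.$$
*Consequently, if events $E_1,\dots,E_J$ of this form each have probability at most $e^{-32}$, then at least $J/8$ of them occur with probability at most $e^{-J}$.*

*Proof.* First let $m=1$. By continuity and scaling, assume $g_j=1$ outside $S_j$. Put $y_j=\mathbb Eg_j^2-1\ge-1$. Let $G_+$ be the product of the $g_j$ with $y_j\ge0$, and $G_-$ the product of the others. At each point at most one factor differs from $1$. Hence
$$\mathbb EG_\pm^2=1+\sum y_j\le\prod(1+y_j),$$
where $j$ ranges over the relevant group. The inequality holds because these $y_j$ have a common sign. Now apply Cauchy–Schwarz to $G_+G_-$.

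For general $m$, apply this case to $\omega_m$, and then apply induction to the functions $(\mathbb E_{\omega_m}g_j^2)^{1/2}$. For the last assertion, a union bound over sets of events gives probability at most $2^J(e^{-32})^{J/16}\le e^{-J}$. ∎

*Proof of the upper bounds in Theorem 1 for $c\ge2$.* Let $\beta=e^{-32}$, $J=\lceil\ell\rceil+2$ and $R=\lceil4J/\beta\rceil$. We run two tests and reject if either rejects.

**The first test** rejects if $|\sum_{i\in S}(X_i-Y_i)|\ge\varepsilon n/8$ for some set $S$ with $|S|\le R$. The number of such sets is at most $\sum_j(kR)^j/(j!)^2\le e^{2\sqrt{kR}}$. A round has at most $n$ samples, so Hoeffding's inequality gives
$$\Pr\Big[\Big|\sum_{i\in S}\xi_i\Big|\ge\varepsilon n/8\Big]\le2e^{-\varepsilon^2n/32}.\tag{4}$$
Since $n$ is at least a large multiple of $n_0$, none of these deviations occurs, except with probability $e^{-J}$. The test then accepts if $d=0$. It rejects if the $R$ largest $|d_i|$ sum to at least $\varepsilon n/2$, as one sees by taking those of one sign. If $k\le R$, this test suffices.

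**The second test** assigns each element independently and uniformly to one of $J$ parts. On each part it runs the tester of Proposition 5, 6 or 7 with parameters
$$(k',n',\varepsilon')=(8k/J,\ 8n/J,\ \varepsilon/32),$$
and it follows the majority. A requirement $n'\gtrsim k'^{\,x}\varepsilon'^{\,-y}$ is equivalent to $n\gtrsim k^xJ^{1-x}\varepsilon^{-y}$. So $cT\ge Cn^*$ meets the hypothesis of the relevant proposition.

Fewer than $J/8$ parts have more than $k'$ elements, and fewer than $J/8$ have $s$-mass above $n'$.

Now consider a far instance whose $R$ largest $|d_i|$ sum to less than $\varepsilon n/2$. The other coordinates have total $H\ge\varepsilon n/2$, and each is at most $H/R$. A given part receives a share of this total with mean $H/J$ and variance at most $H^2/(RJ)$. The share is therefore below $\varepsilon'n'=\varepsilon n/(4J)$ with probability at most $4J/R\le\beta$. Apply Lemma 8 to the random assignment. Except with probability $e^{-J}$, fewer than $J/8$ parts have such a small share.

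In both this case and the case $d=0$, each remaining part satisfies the promise of its tester. Fix the partition and apply Lemma 8 to the samples. Except with probability $e^{-J}$, fewer than $J/8$ of these parts vote wrongly. So fewer than $J/2$ votes are wrong in total, and the failure probability is at most $3e^{-J}<\delta$. ∎

## 6 Lower bound for closeness testing with two samples

In this section $c=2$, and the notation of Sections 3–5 is released. The main task is to prove the following.

**Proposition 9.** *There is an absolute constant $C_*$ with the following property. Let $\varepsilon\le1/4$, $T\ge C_*\varepsilon^{-3}$ and $k\ge C_*\varepsilon^2T^{4/3}$. There are two distributions over instances, one with $\mathbf p_{\rm avg}=\mathbf q_{\rm avg}$ and one with $d_{\rm TV}(\mathbf p_{\rm avg},\mathbf q_{\rm avg})\ge\varepsilon$, under which the laws of the samples are within total variation distance $1/10$.*

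We plant many light elements that have extra mass on exactly one side in the far case, and on both sides or neither in the equal case. They leave a signal in the collision counts, which we hide by adding other elements.

**Step 1.** We encode the observations about an element by a generating function, and prove an identity that relies on $c=2$ (Lemma 11).

**Step 2.** The identity moves the signal from elements seen about $L$ times to elements seen about $2L$ times (Lemma 12).

**Step 3.** We count the sources that these moves consume. Once the signal reaches elements seen about $T^{1/3}$ times, sampling noise hides it (Lemmas 14 and 15).

**Step 4.** We assemble the instances and deduce the bound for general $\delta$.

### Step 1: Profiles

One domain element, written $\star$, will absorb unused probability. Any other element $i$ gets mass in two ways. An *atom* of size $x$ is a source equal to $i$ with probability $x$ and to $\star$ otherwise. *Dust* is mass spread evenly over a large group of identical sources.

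**Definition 10.** A *profile* $\theta=(u,u',\mathbf x,\mathbf y)$ consists of dust amounts $u,u'\in[0,1]$ and finite multisets $\mathbf x,\mathbf y$ of atoms in $(0,1]$, for the $\mathbf p$-side and $\mathbf q$-side respectively. Let $|\theta|$ be its number of atoms. Its *imbalance* is $u+\sum_{x\in\mathbf x}x-u'-\sum_{y\in\mathbf y}y$, and it is *balanced* if this is zero.

The *pattern* $\alpha\in\mathbb N^6$ of an element has three coordinates for each side. These are a $\mathrm{Poi}(4u)$ dust count (or $\mathrm{Poi}(4u')$), the number of atoms that produce the element once, and the number that produce it twice. In variables $z_0,z_1,z_2,z_0',z_1',z_2'$, its generating function is
$$\Phi_\theta=e^{uD+u'D'}\prod_{x\in\mathbf x}\phi(x)\prod_{y\in\mathbf y}\psi(y).$$
Here $D=4(z_0-1)$ and
$$\phi(x)=(1-x)^2+2x(1-x)z_1+x^2z_2=1+ax+bx^2,$$
with $a=2(z_1-1)$ and $b=(z_2-1)-2(z_1-1)$. The primed variables define $D'$ and $\psi(y)=1+a'y+b'y^2$ in the same way.

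Merging profiles multiplies their generating functions. For a signed measure $\nu$ on countably many profiles, write $\hat\nu=\sum_\theta\nu(\theta)\Phi_\theta$.

Let $\mathcal A\subset\mathbb R[a,b,a',b']$ be the linear span of the $\Phi_\theta$ for balanced, dust-free $\theta$. It is an algebra. Let $\mathfrak m$ be its ideal of polynomials that vanish at $a=b=a'=b'=0$.

**Lemma 11 (Building block).** *The algebra $\mathcal A$ is finitely generated, and $aa'\mathfrak m\subseteq\mathfrak m+a\mathfrak m$.*

*Proof.* Formally factor $\phi(x)=(1+\rho_1x)(1+\rho_2x)$, and put $P_r=\rho_1^r+\rho_2^r$. Then $P_1=a$, $P_2=a^2-2b$ and $P_{r+2}=aP_{r+1}-bP_r$. Define $P_r'$ likewise, and let $\sigma=a+a'$. We claim that $\mathcal A$ is generated by $\sigma$ and the $P_r,P_r'$ with $r\ge2$.

Give $a,a'$ degree $1$ and $b,b'$ degree $2$. For balanced, dust-free $\theta$, we have the identity of formal series
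$$\log\Phi_\theta=\sigma\sum x+\sum_{r\ge2}\frac{(-1)^{r-1}}r\Big(P_r\sum x^r+P_r'\sum y^r\Big).$$
Exponentiating shows that each homogeneous component of $\Phi_\theta$ is a polynomial in the claimed generators.

Conversely, scaling all atoms by $t\in(0,1]$ multiplies the degree-$r$ component of $\Phi_\theta$ by $t^r$. By interpolation in $t$, each component lies in $\mathcal A$. Hence so does each component of $\log\Phi_\theta$. Taking $\mathbf x=\{1\}$, with $\mathbf y=\{1\}$ or $\mathbf y=\{\frac12,\frac12\}$, shows that $P_r+P_r'$ and $P_r+2^{1-r}P_r'$ lie in $\mathcal A$ for all $r\ge1$. The claim follows.

The recurrence $P_{r+4}=P_2P_{r+2}-\frac12(P_2^2-P_4)P_r$ shows that the generators with $r\le5$ suffice.

Let $\mathcal I=\mathfrak m+a\mathfrak m$. It is closed under multiplication by $\mathcal A$, and it contains $a'\mathfrak m$ because $a'=\sigma-a$. It remains to show that $aa'$ times each generator lies in $\mathcal I$. Substituting $2b=a^2-P_2$ into the recurrence $P_{r+2}=aP_{r+1}-bP_r$ gives
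$$a^2P_r=P_2P_r+2aP_{r+1}-2P_{r+2}\in\mathcal I\qquad(r\ge1).$$
So $aa'P_r=a\sigma P_r-a^2P_r\in\mathcal I$ for $r\ge2$, and symmetrically $aa'P_r'\in\mathcal I$. The case $r=1$ gives $a^3,a'^3\in\mathcal I$. Hence $3aa'\sigma=\sigma^3-a^3-a'^3\in\mathcal I$. ∎

### Step 2: Moving the signal

Fix a finite set $\Theta$ of balanced, dust-free profiles whose generating functions generate $\mathcal A$. Include in it the profile with generating function $\Phi_*=\phi(\frac12)\psi(\frac12)$. Since $\Theta$ is fixed once and for all, constants depending on it are absolute. For integers $L\ge1$, define
$$W=e^{\Phi_*-1},\qquad G_{\theta,L}=\frac1L\sum_{j=0}^{L-1}\Phi_\theta^j,\qquad B_L=W^{L-1}\prod_{\theta\in\Theta}G_{\theta,L}.$$
Expanding these expressions exhibits each as a probability distribution on balanced profiles. Under $B_L$ the expected number of atoms is $O(L)$, and $B_1=1$.

The norm $\|\nu\|_L=\sum_\theta|\nu(\theta)|(1+|\theta|/L)$ is submultiplicative under merging. A *level-$L$ series of weight $t$* is a series $\hat\nu W^{L-1}$, where $\nu$ is a signed measure on balanced profiles with $\|\nu\|_L\le t$. For example, $B_L$ is a level-$L$ series of weight $O(1)$.

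**Lemma 12 (Doubling).** *There are level-$L$ series $F_0,F_1$ of weight $O(1)$ such that $aa'(B_{2L}-B_L)=F_0+aF_1$.*

*Proof.* Any fixed $m\in\mathfrak m$ can be written as $\sum_{\theta\in\Theta}(\Phi_\theta-1)h_\theta$ with $h_\theta\in\mathcal A$. Since $(\Phi_\theta-1)G_{\theta,L}=(\Phi_\theta^L-1)/L$, the product $mB_L$ is a level-$L$ series of weight $O_m(1/L)$.

Next, $B_{2L}=B_L\Pi$, where $\Pi=W^L\prod_{\theta\in\Theta}\frac{1+\Phi_\theta^L}2$. This $\Pi$ is the expectation of a random product of factors $\Phi_\theta$ with $\theta\in\Theta$. The number of factors has second moment $O(L^2)$. Telescoping each product gives
$$\Pi-1=\sum_{\theta\in\Theta}(\Phi_\theta-1)\hat\nu_\theta,$$
where the $\nu_\theta$ are measures on balanced profiles with $\|\nu_\theta\|_L=O(L)$.

By Lemma 11, $aa'(\Phi_\theta-1)=m_{0,\theta}+am_{1,\theta}$ for fixed $m_{0,\theta},m_{1,\theta}\in\mathfrak m$. Take $F_j=\sum_\theta m_{j,\theta}B_L\hat\nu_\theta$. Its weight is $O(1/L)\cdot O(L)$. ∎

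### Step 3: The cost of hiding the signal

For power series $g,h$ in the six $z$-variables, with $h\ge0$ coefficientwise, let $\chi^2(g\|h)=\sum_\alpha g_\alpha^2/h_\alpha$, with $0/0=0$. By Cauchy–Schwarz, $\chi^2$ is jointly subadditive. It follows that
$$\chi^2\big(g\hat\nu\,\big\|\,h\widehat{|\nu|}\big)\le\chi^2(g\|h)\sum_\theta|\nu(\theta)|.\tag{5}$$
For the same reason, multiplying both arguments by a probability generating function cannot increase $\chi^2$. Fix powers of two $1\le L_0\le M$.

**Definition 13.** The *cost* of a series $g$ is the infimum of
$$\sum_\theta(L_0+|\theta|)\,(\lambda_0+\lambda_1+\pi)(\theta)\ +\ M^3\,\chi^2\big(g+\hat\lambda_1-\hat\lambda_0\,\big\|\,\hat\pi\big)$$
over nonnegative measures $\lambda_0,\lambda_1,\pi$ on profiles, with $\lambda_0$ and $\pi$ supported on balanced profiles.

We will add $\lambda_0$ to the equal instance, $\lambda_1$ to the far instance, and the noise $\pi$ to both. Cost is subadditive, and $\operatorname{cost}(tg)=t\operatorname{cost}(g)$ for $t>0$.

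Call $g$ *tame of size $A$* if $|g_\alpha|\le A\,C^{|\alpha|}/\alpha!$ for all $\alpha$, where $C$ is an absolute constant. A product of two tame series is tame, and the sizes multiply.

**Lemma 14.** *Let $L_0\le L\le M$, and let $F$ be a level-$L$ series of weight $1$.*

1. $\operatorname{cost}(F)=O(L)$.
2. $\operatorname{cost}(gF)=O(M^{3/2}L^{-1/2})$ *for* $g\in\{aa',ab',ba',bb'\}$.
3. $\operatorname{cost}(aF)$ *and* $\operatorname{cost}(a'F)$ *are* $O(M^{3/4}L^{1/4})$.
4. *If $L_0=1$, a tame series of size $A$ has cost $O(AM^{3/2})$.*

*Proof.* Write $F=\hat\nu W^{L-1}$, and let $\nu^\pm$ be the positive and negative parts of $\nu$.

(1) Take $\hat\lambda_0=\hat\nu^+W^{L-1}$, $\hat\lambda_1=\hat\nu^-W^{L-1}$ and $\pi=0$.

(2) We first show that $\chi^2(gW^{L-1}\|W^L)=O(L^{-2})$. Each of the nine monomials of $\Phi_*$ has coefficient at least $1/16$. These include all monomials of $g$, which settles $L=1$.

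For $L\ge2$, we have $W^L\ge e^{-1}W^{L-1}$ coefficientwise. Also, $W^{L-1}$ is a probability generating function times four factors $e^{t(z-1)}$, one for each $z\in\{z_1,z_2,z_1',z_2'\}$, with $t=(L-1)/16$. The polynomial $g$ is a fixed combination of products $(z_i-1)(z_j'-1)$. The bound now follows from
$$\chi^2\big((z-1)e^{t(z-1)}\,\big\|\,e^{t(z-1)}\big)=\mathbb E(\mathrm{Poi}(t)/t-1)^2=1/t.$$

Take $\lambda_0=\lambda_1=0$ and $\hat\pi=(M/L)^{3/2}\,\widehat{|\nu|}\,W^L$. By (5), both terms in Definition 13 are $O(M^{3/2}L^{-1/2})$.

(3) Suppose first that $\nu\ge0$, and let $x\in(0,1]$. The series $-(\phi(x)-1)F$ has cost $O(L)$, as we can take $\hat\lambda_1=\phi(x)F$ and $\hat\lambda_0=F$. The same holds with $\psi$ in place of $\phi$. For the opposite sign, use
$$\phi(x)-1=\big(\phi(x)\psi(x)-1\big)-\big(\psi(x)-1\big)-\big(\phi(x)-1\big)\big(\psi(x)-1\big).$$
After multiplying by $F$, the first term is covered by (1), the second by what we just proved, and the third by (2). Splitting $\nu$ into its two parts, we obtain for every signed $\nu$
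$$\operatorname{cost}\big(\pm(\phi(x)-1)F\big)=O\big(L+x^2M^{3/2}L^{-1/2}\big).$$
Finally, $ha=2(\phi(h)-1)-\frac12(\phi(2h)-1)$. Taking $h=\frac12(L/M)^{3/4}$ proves the bound for $aF$. The case of $a'F$ is symmetric.

(4) The series $We^{D+D'}$ comes from a distribution on balanced profiles, and its coefficients are at least $e^{-9}16^{-|\alpha|}/\alpha!$. So a tame $g$ of size $A$ has $\chi^2(g\|We^{D+D'})=O(A^2)$. Take $\hat\pi=AM^{3/2}We^{D+D'}$. ∎

**Lemma 15.** *We have $\operatorname{cost}(-aa'B_{L_0})=O(M)$. If $L_0=1$, then also $\operatorname{cost}(-DD')=O(M)$.*

*Proof.* Write
$$-aa'B_{L_0}=-aa'B_M+\sum_Laa'(B_{2L}-B_L),$$
summing over powers of two with $L_0\le L<M$. The first term has cost $O(M)$ by Lemma 14(2). By Lemmas 12 and 14, the term indexed by $L$ has cost $O(M^{3/4}L^{1/4})$. These bounds form a geometric series with sum $O(M)$.

Now let $L_0=1$. We convert dust into atoms. The series $H(x)=(e^{xD}-\phi(x))\psi(x)$ is the difference of the generating functions of two balanced profiles. It vanishes at $x=0$, where its derivative in $x$ is $D-a$. Its third derivative is tame of size $O(1)$, uniformly for $x\in[0,1]$. With $h=\frac12M^{-1/4}$, Taylor's theorem gives
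$$F:=\frac{4H(h)-H(2h)}{2h}=D-a+r,$$
where $r$ is tame of size $O(h^2)$. Here $F$ is a level-1 series of weight $O(1/h)$. Define $F'=D'-a'+r'$ symmetrically. Then
$$-DD'=-aa'-(aF'+a'F)-FF'+(rD'+Dr'+rr').$$
All profiles here have dust at most $2h\le1$ on each side. The four terms have costs $O(M)$, $O(M^{3/4}/h)$, $O(h^{-2})$ and $O(h^2M^{3/2})$, each of which is $O(M)$. ∎

### Step 4: The hard instances

*Proof of Proposition 9.* Choose a small constant $\gamma>0$, and then choose $C_*$ large in terms of $\gamma$. Implied constants depend on neither. Let $M$ be the largest power of two with $M^3\le\gamma T$. Put
$$\eta=\frac{M^2}{3\varepsilon T},\qquad K=\frac{M^2}{\eta^2},\qquad\text{so that}\qquad K\eta=3\varepsilon T.$$
The hypotheses give $\eta\le1$, $K\ge M^2$ and $K/k=O(\gamma^{-2/3}/C_*)$. Let $L_0$ be the largest power of two not exceeding $\max(1,M^3/K)$. Then
$$L_0\le M,\qquad \eta^2\le2L_0/M,\qquad M^3/L_0\le2K.$$

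**Planting the signal.** If $K\le M^3$, set $U=\phi(\eta)$ and $U'=\psi(\eta)$. Otherwise $L_0=1$, and we set $U=e^{\eta D}$ and $U'=e^{\eta D'}$. Define measures $\kappa_0,\kappa_1$ of mass $K$ by
$$\hat\kappa_0=\tfrac K2(1+UU')B_{L_0},\qquad\hat\kappa_1=\tfrac K2(U+U')B_{L_0}.$$
The profiles of $\kappa_0$ are balanced, and those of $\kappa_1$ have imbalance $\pm\eta$. Moreover,
$$\hat\kappa_1-\hat\kappa_0=-\tfrac K2(U-1)(U'-1)B_{L_0}.$$
In the first case, $(U-1)(U'-1)=\eta^2aa'+\eta^3(ab'+ba')+\eta^4bb'$. In the second, it is $\eta^2DD'$ plus a tame series of size $O(\eta^3)$. Lemmas 14 and 15 give
$$\operatorname{cost}(\hat\kappa_1-\hat\kappa_0)=O\big(K\eta^2M+K\eta^3M^{3/2}L_0^{-1/2}\big)=O(M^3).$$

Take $\lambda_0,\lambda_1,\pi$ witnessing this bound. Multiply $\pi$ by a large absolute constant, and set $\Lambda_j=\kappa_j+\lambda_j+\pi$. Then $\Lambda_0$ is supported on balanced profiles, and
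$$\chi^2(\hat\Lambda_1-\hat\Lambda_0\,\|\,\hat\pi)\le10^{-4}.\tag{6}$$
Each $\Lambda_j$ also satisfies the following bounds, and the same ones with $u'$ in place of $u$.

- Its total mass is $K+O(M^3/L_0)=O(K)$.
- $\sum_\theta|\theta|\,\Lambda_j(\theta)=O(M^3)$.
- $\bar u_j:=\sum_\theta u\,\Lambda_j(\theta)\le K\eta/2+O(M^3)\le3T/8+O(\gamma T)$.
- $\sum_\theta u^2\Lambda_j(\theta)\le K\eta^2+O(M^3)=O(M^3)$.

**Building the sources.** In case $j\in\{0,1\}$, draw a Poisson process of profiles with intensity $\Lambda_j$. Assign its points to distinct, uniformly random elements other than $\star$.

On the $\mathbf p$-side, let $T_d=\lceil T/2\rceil$ sources all put mass $u_i/T_d$ on each element $i$, and their remaining mass on $\star$. Use one further source for each atom, and fill up with point masses at $\star$. Put these last $\lfloor T/2\rfloor$ sources in uniformly random order. Build the $\mathbf q$-side in the same way.

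The construction needs at most $k-1$ points, at most $\lfloor T/2\rfloor$ atoms, and total dust at most $T_d$ on each side. Markov's inequality controls the first two requirements, and Chebyshev's inequality controls the third. In case 1, we also require that at least $2K/3$ points come from $\kappa_1$, which fails with probability at most $9/K$. With our choice of constants, all requirements hold with probability at least $0.99$. The two distributions in the proposition are obtained by conditioning on this event.

For $i\ne\star$, the quantity $T(\mathbf p_{\rm avg}(i)-\mathbf q_{\rm avg}(i))$ is the imbalance of element $i$. So the averages are equal in case 0. In case 1, their distance is at least $(2K/3)\eta/(2T)=\varepsilon$.

**Comparing the samples.** On each side, generate the $2T_d$ samples of the dust sources by drawing $\mathrm{Poi}(4T_d)$ samples and keeping the first $2T_d$. This fails with probability $O(1/T)$. Given the profiles, the elements now have independent patterns with generating functions $\Phi_\theta$. The dust count of $\star$ on the $\mathbf p$-side is an independent $\mathrm{Poi}(4(T_d-u_{\rm tot}))$ variable, where $u_{\rm tot}=\sum_iu_i$. The $\mathbf q$-side is similar.

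All labels and orderings are uniformly random. Hence the tester's input can be generated from the multiset of patterns and the two dust counts of $\star$, by a procedure that does not depend on $j$.

To compare these, we use a standard consequence of the formula for Hellinger affinity. Products of Poisson laws with means $(x_\alpha)$ and $(y_\alpha)$ are at total variation distance at most
$$\Big(\sum_\alpha(\sqrt{x_\alpha}-\sqrt{y_\alpha})^2\Big)^{1/2}.\tag{7}$$
Before conditioning, the multiplicities of the patterns are independent Poisson variables whose means are the coefficients of $\hat\Lambda_j$. Since $\hat\Lambda_j\ge\hat\pi$ coefficientwise, (6) and (7) show that their laws in the two cases are within $0.01$.

It remains to handle the counts of $\star$. Let $\alpha_0$ be the $\mathbf p$-side dust coordinate of $\alpha$. By Cauchy–Schwarz, (6), and $u\le1$,
$$16(\bar u_1-\bar u_0)^2=\Big(\sum_\alpha\alpha_0(\hat\Lambda_1-\hat\Lambda_0)_\alpha\Big)^2\le\sum_\alpha\alpha_0^2\hat\pi_\alpha=O(M^3).$$
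Hence $\mathbb E(u_{\rm tot}-\bar u_0)^2=O(M^3)$ in both cases. Also $T_d-\bar u_0\ge T/10$. By (7), replacing the count of $\star$ with an independent $\mathrm{Poi}(4(T_d-\bar u_0))$ variable changes the joint law by $O(\sqrt{M^3/T})=O(\sqrt\gamma)$. The same holds on the $\mathbf q$-side, and the replacements do not depend on $j$.

Including the two conditionings, the total distance is at most $0.03+O(\sqrt\gamma)+O(1/T)\le1/10$. ∎

*Proof of the lower bound in Theorem 1 for closeness with $c=2$.* By Fact 3, we may assume that $T\gtrsim\sqrt{k\ell}/\varepsilon^2$. It suffices to rule out $T\le\rho k^{3/4}\ell^{1/4}/\varepsilon^{3/2}$ for a small constant $\rho$. With $J=\lfloor\ell\rfloor\ge1$, the second inequality, and then the two together, give
$$k/J\gtrsim\rho^{-4/3}\varepsilon^2(T/J)^{4/3},\qquad T/J\gtrsim\rho^{-2}\varepsilon^{-3}.$$
Split the domain and the sources into $J$ groups of nearly equal size. For small $\rho$, Proposition 9 applies to each group. Draw independent instances on the groups, either all equal or all far. The combined instance is correspondingly equal or $\varepsilon$-far.

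The overlap $\sum_\omega\min(\Pr_0[\omega],\Pr_1[\omega])$ of two product laws is at least the product of the overlaps of their factors. So the two error probabilities of any tester sum to at least $0.9^J>2e^{-\ell}=2\delta$. ∎

## 7 Conclusion

Two samples per source recover the full i.i.d. rate for identity testing, and three recover it for closeness testing. The third sample is necessary: without it, the optimal dependence on the support size rises from $k^{2/3}$ to $k^{3/4}$.

## Appendix A: One sample per source

For $c=1$ and constant $\delta$, [GPSV25] proved the bounds $O(k/\varepsilon^2)$ and $\Omega(k)$. We complete this row of Theorem 1.

**Upper bound.** Run the first test of Section 5 over all $2^k$ sets. By (4) and a union bound, $O((k+\ell)/\varepsilon^2)$ samples suffice.

**Lower bound.** It suffices to treat uniformity testing. By Fact 3, we only need to prove $\Omega(k/\varepsilon^2)$ for large $k$. Let $T\le k/(256\varepsilon^2)$.

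Draw $\omega_1,\dots,\omega_T$ independently and uniformly from $[k]$, and let $\mathbf p_t$ be the point mass at $\omega_t$. The tester's input has exactly the same law as when every source is uniform. Let $\Delta$ be the distance of $\mathbf p_{\rm avg}$ from uniform. If $T\le k/2$, then $\Delta\ge1/2$.

Otherwise, the centered count $\xi_i$ of each element has variance $\sigma^2\ge T/(2k)>1/4$. Its fourth moment is at most $3\sigma^4+\sigma^2\le7\sigma^4$. Hölder's inequality gives $\mathbb E|\xi_i|\ge\sigma/\sqrt7$, and so $\mathbb E\Delta\ge\frac18\sqrt{k/T}$. Changing one $\omega_t$ changes $\Delta$ by at most $1/T$, so $\operatorname{Var}\Delta\le1/T$ by the Efron–Stein inequality. Hence $\Delta\ge\frac1{16}\sqrt{k/T}\ge\varepsilon$ with probability at least $1-256/k$.

A correct tester would therefore accept this input with probability at least $2/3$, and also with probability at most $1/3+256/k$. This is impossible for $k>768$. ∎
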